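\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pr}{{\mathbf P}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A pathwise proof of the invariance principles]{A Pathwise Proof of the Invariance Principles for Integrated Random Walks Conditioned to Stay Positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ar, Duraj and Wachtel proved that an integrated random walk conditioned to stay positive converges to the Kolmogorov meander if its steps have a moment of order $2+\delta$. We give a short proof which needs only a finite variance. Independent copies of the killed walk are embedded one after another in a single Brownian path, and the first copy to survive $n$ steps is shown to converge to an explicit piece of that path. The same argument constructs the meander. It uses no harmonic function, no asymptotics of the exit time and no transition density. We then deduce the invariance principles for bridges and for the Doob transform.
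\end{abstract}

\maketitle

\section{Introduction, main results and discussion}

An integrated random walk conditioned to stay positive is a basic model of a stiff interface above a wall, see \citet{CD} and the survey \citet{AS}. The probability of staying positive for $n$ steps has order $n^{-1/4}$. This was shown by \citet{Sinai} for the simple walk and by \citet{DDG} for all centered walks with finite variance. Exact asymptotics were found by \citet{Vysotsky} for special step distributions, and by \citet{DW} under a moment of order $2+\delta$.

The conditioned paths were described by \citet{BDW}, who proved invariance principles for the meander, the bridge and the Doob transform. Their central result is the one for the meander. Its proof combines the potential theory of \citet{DW}, a strong approximation with a polynomial rate, and a long analysis of the transition density of the killed Kolmogorov diffusion.

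We replace all three by one observation. Run a Brownian motion $B$, and launch an embedded copy of the walk whenever no copy is alive and $B$ is at the required initial velocity. The first copy that survives $n$ steps has exactly the conditioned law. A copy can die only at a non-positive velocity, so some copy is alive whenever $B$ is above the launch level. Hence no long rise of $\int B$ can be missed, and this determines where the first survivor starts.

The complete proof for the meander is in Section~\ref{sec:meander}. It uses Skorokhod's embedding theorem, the law of large numbers and other textbook facts. Sections~\ref{sec:bridge} and~\ref{sec:h} derive the other two invariance principles from it.

\subsection{Assumptions on the random walk}
Let $X_1,X_2,\dots$ be i.i.d.\ with $\E X_1=0$ and $\E X_1^2=1$. Under $\pr_z$, where $z=(x,y)$ and $x\ge0$, put
\[
S(k)=y+X_1+\dots+X_k,\qquad T(k)=x+S(1)+\dots+S(k).
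\]
Then $Z=(T,S)$ is a Markov chain. We call its coordinates the \emph{position} and the \emph{velocity}. Define
\[
\tau=\inf\{k\ge1:T(k)\le0\},\qquad a_t(x,y)=(t^{-3/2}x,\,t^{-1/2}y),
\]
and $X^{(n)}(s)=a_nZ([ns])$ for $s\in[0,1]$. The closed quadrant $[0,\infty)^2$ is denoted by $Q$.

\subsection{The continuous time limit}
Let $B$ be a standard Brownian motion and $U(t)=\int_0^tB(u)\,du$. The Kolmogorov diffusion started at $w=(x,y)$ is $W(t)=(x+ty+U(t),\,y+B(t))$. Let $\tau^{bm}$ be the first time $t>0$ at which its position is non-positive. Define
\begin{align*}
\sigma&=\inf\{t\ge0:\ U(t+s)\ge U(t)\text{ for all }s\in[0,1]\},\\
M(s)&=\big(U(\sigma+s)-U(\sigma),\,B(\sigma+s)\big),\qquad s\ge0.
\end{align*}

\begin{proposition}\label{prop:meander}
Almost surely $\sigma<\infty$ and $M(0)=0$. As $w\to0$ in $Q\setminus\{0\}$, the laws $\pr_w(W\in\cdot\mid\tau^{bm}>1)$ converge weakly in $C[0,\infty)$ to the law of $M$.
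\end{proposition}

Thus $M$ is the \emph{Kolmogorov meander of length one started at $(0,0)$}, which \citet{BDW} define as this limit. The meander of length $t$ is $M^{(t)}(s)=a_t^{-1}M(s/t)$, $s\in[0,t]$.

\subsection{Main results}
Weak convergence refers to $D[0,1]$ with the supremum norm. The results of \citet{BDW} are quoted from the arXiv version of July 2020, and our theorems are numbered as theirs.

\begin{theorem}\label{thm:meander}
Let $z\in[0,\infty)\times\R$ be such that $\pr_z(\tau>n)>0$ for all $n$. Then $X^{(n)}$ under $\pr_z(\,\cdot\mid\tau>n)$ converges weakly to $(M(s))_{s\le1}$. The same holds under $\pr_{z_n}(\,\cdot\mid\tau>n)$ for any $z_n\in Q$ with $a_nz_n\to0$.
\end{theorem}

The hypothesis on $z$ only says that the conditioning is defined. Meanders of other lengths are covered by scaling.

\begin{theorem}\label{thm:bridge}
Let $X_1$ be integer valued and aperiodic, in the sense that the differences of its possible values generate $\Z$. Let $z,z'\in\Z^2$ have positive positions, and suppose that $\pr_z(Z(n)=z',\tau>n)>0$ for infinitely many $n$. Then this holds for all large $n$, and $X^{(n)}$ under $\pr_z(\,\cdot\mid Z(n)=z',\tau>n)$ converges weakly to a continuous Markov process $Y$ with $Y(0)=Y(1)=0$. The law of $Y$ does not depend on $z$, $z'$ or the steps. For $s<1$, the law of $Y$ on $[0,s]$ is absolutely continuous with respect to that of $M^{(s)}$.
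\end{theorem}

The third theorem concerns the harmonic function $h$ of the killed diffusion, found by \citet{GJW}, and the harmonic function $V$ of the killed chain, constructed by \citet{DW}. For starting points with positive position, and $V(z)>0$, the Doob transforms are given by
\begin{align*}
\E^{(h)}_wF(W)&=\E_w[F(W)h(W(1));\tau^{bm}>1]/h(w),\\
\E^{(V)}_zF(X^{(n)})&=\E_z[F(X^{(n)})V(Z(n));\tau>n]/V(z).
\end{align*}

\begin{theorem}\label{thm:h}
As $w\to0$ in $(0,\infty)\times[0,\infty)$, the laws $\pr_w^{(h)}$ converge weakly in $C[0,1]$ to the law $\pr_0^{(h)}$ given by
\[
\E_0^{(h)}F(W)=\E[F(M)h(M(1))]\big/\E h(M(1)).
\]
If $\E|X_1|^{2+\delta}<\infty$ for some $\delta>0$, and $z$ has positive position and $V(z)>0$, then $X^{(n)}$ under $\pr_z^{(V)}$ converges weakly to $\pr_0^{(h)}$.
\end{theorem}

In \citet{BDW}, Theorems~\ref{thm:meander} and~\ref{thm:bridge} assume a moment of order $2+\delta$, and Theorem~\ref{thm:h} one of order above $5/2$. We use no result of that paper. Only Theorem~\ref{thm:h}, whose statement involves $h$ and $V$, relies on earlier work about the killed processes. The facts it needs are listed in Section~\ref{sec:h}.

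\subsection{Related ideas}
Finding a conditioned walk inside an unconditioned path is the method of \citet{Bolthausen} for the ordinary meander. It does not apply directly here: at a minimum of $T$ the velocity is random, so the path that follows does not have the prescribed starting point.

For the diffusion, \citet{Bertoin07} used the excursions of $U$ above its running minimum to construct a reflected Langevin process. He also obtained its excursion measure as a limit from the starting points $(x,0)$; see \citet{Jacob} as well. Proposition~\ref{prop:meander} is a close relative of these results. Our waiting periods are in the spirit of \citet{Bertoin08}, who splices in a Brownian piece after each impact to bring the velocity back to zero. What we add is the embedding of successive killed walks in one path, and the use of the times $\sigma_\eps$ below to locate the first survivor.

For bridges we use time reversal, as do \citet{CC} and \citet{BDW}, together with the division into three pieces of \citet{ADL}.

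\medskip
\noindent\textbf{Notation.} The letters $c,C$ denote positive constants that may change from line to line, and $F$ is a bounded continuous functional. All limit processes are continuous, so changes of the time parameter that vanish uniformly as $n\to\infty$ do not affect weak limits.

\section{Proof of convergence to the meander}\label{sec:meander}

\subsection{Construction of the meander}
For $\eps\in[0,1]$ put
\[
\sigma_\eps=\inf\{t\ge0:\ U(t+s)-U(t)\ge\eps s\text{ for all }s\in[0,1]\}.
\]
These times are non-decreasing in $\eps$, and $\sigma_0=\sigma$. The set on the right is closed. Hence, if $\sigma_\eps<\infty$, then
\begin{equation}\label{eq:rise}
U(\sigma_\eps+s)-U(\sigma_\eps)\ge\eps s\quad(0\le s\le1),\qquad\text{and so}\qquad B(\sigma_\eps)\ge\eps.
\end{equation}

\begin{lemma}\label{lem:sigma}
Almost surely $\sigma_1<\infty$, and $\sigma_\eps\downarrow\sigma$ as $\eps\downarrow0$. Moreover, $B^*=\max_{t\le\sigma_1+1}B(t)$ is integrable.
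\end{lemma}

\begin{proof}
Let $H_b$ be the hitting time of $b$ by $B$. For $k=2,3,\dots$ consider the event that $|B-k|<1$ throughout $[H_k,H_k+1]$. By the strong Markov property these events are independent and have the same positive probability. On the $k$th of them, $\sigma_1\le H_k$ and $B^*<k+1$. So $\sigma_1$ is finite and $B^*$ has a geometric tail.

By \eqref{eq:rise} we have $\sigma_\eps\ge H_\eps$. Therefore $\sigma_\eps-H_\eps$ is the time $\sigma$ of the standard Brownian motion $B(H_\eps+\cdot)-\eps$. Since $H_\eps\to0$, the limit $\lim_{\eps\downarrow0}\sigma_\eps$ has the same law as $\sigma$. It is also at least $\sigma$, so the two are equal almost surely.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:meander}]
Fix $w=(x,y)\in Q\setminus\{0\}$. Starting at time $0$, \emph{wait} until the first time $r$ with $B(r)=y$, and then launch the \emph{attempt}
\[
s\mapsto\big(x+U(r+s)-U(r),\,B(r+s)\big).
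\]
If its position is zero at some $s\in(0,1]$, the attempt \emph{fails} at the first such moment, and we start waiting again from that moment. Otherwise it \emph{succeeds}.

By the strong Markov property, each attempt is a copy of $W$ under $\pr_w$, independent of everything before its launch. The probability of success is positive. So there is a first successful attempt, and its law is $\pr_w(W\in\cdot\mid\tau^{bm}>1)$. Let $r_w$ be its launch time.

An attempt fails with non-positive velocity, and $B(0)=0$. Thus every waiting period begins with $B\le0$, and $B\le y$ throughout it. We claim that
\begin{equation}\label{eq:rw}
r_w\le\sigma_\eps\qquad\text{whenever }y<\eps\le1.
\end{equation}
Suppose that $\sigma_\eps<r_w$. Since $B(\sigma_\eps)\ge\eps>y$, the time $\sigma_\eps$ lies strictly inside a failing attempt. The position of this attempt is positive at time $\sigma_\eps$, and it is zero at a time $\sigma_\eps+s$ with $0<s\le1$. This contradicts \eqref{eq:rise}.

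Now let $w\to0$ along a sequence. By \eqref{eq:rw} and Lemma~\ref{lem:sigma}, $\limsup r_w\le\sigma$. On the other hand, $x+U(r_w+s)-U(r_w)\ge0$ for $s\le1$. So every limit point $r$ of $r_w$ satisfies $U(r+s)\ge U(r)$ for $s\le1$, and therefore $r\ge\sigma$. Hence $r_w\to\sigma$ and $B(\sigma)=\lim B(r_w)=0$. The successful attempt thus converges to $M$ locally uniformly, almost surely.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:meander}}
We repeat this argument with embedded walks. Skorokhod's theorem \citep[Section~37]{Billingsley} gives a stopping time $\theta=\theta(B)$ such that $B(\theta)$ has the law of $X_1$ and $\E\theta=1$. Steps 1--3 treat starting points $z_n=(x_n,y_n)\in Q$ with $a_nz_n\to0$. Step 4 treats a fixed $z$ with negative velocity.

\medskip
\noindent\textbf{Step 1: the embedding.}
Fix $n$. A \emph{step} begun at a stopping time $t$ lasts for the time $\theta(B')/n$, where $B'(u)=\sqrt n\,(B(t+u/n)-B(t))$. The increment of $\sqrt n\,B$ over a step has the law of $X_1$.

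Starting at time $0$, wait until the first time $t_0$ with $B(t_0)=y_n/\sqrt n$. Then launch an attempt: make consecutive steps, ending at times $t_1\le t_2\le\cdots$, and put
\[
S(k)=\sqrt n\,B(t_k),\qquad T(k)=x_n+S(1)+\dots+S(k).
\]
If $T(k)\le0$ for some $1\le k\le n$, the attempt fails at time $t_k$ for the first such $k$, and we start waiting again. Otherwise it succeeds and goes on making steps for ever.

The probability of success is at least $\pr(X_1>0)^n>0$. As before, there is a first successful attempt, and its first $n$ steps have the law $\pr_{z_n}(\,\cdot\mid\tau>n)$. Let $r_n$ be its launch time and $X^{(n)}$ its rescaled path. We shall prove that
\begin{equation}\label{eq:goal}
\sup_{s\le1}|X^{(n)}(s)-M(s)|\to0\quad\text{in probability.}
\end{equation}
At a failure, $S(k)=T(k)-T(k-1)\le0$. So again every waiting period begins with $B\le0$, and
\begin{equation}\label{eq:wait}
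B\le y_n/\sqrt n\quad\text{throughout every waiting period.}
\end{equation}

\medskip
\noindent\textbf{Step 2: all attempts follow the Brownian path.}
Number the steps of all attempts in chronological order, and write $\theta_{n,i}/n$ for the duration of the $i$th. By the strong Markov property, $\theta_{n,1},\theta_{n,2},\dots$ are independent copies of $\theta$. By the law of large numbers, for each integer $L\ge1$,
\[
\Delta_n(L)=\frac1n\max_{k\le Ln}|\theta_{n,1}+\dots+\theta_{n,k}-k|\to0\quad\text{in probability.}
\]
Every subsequence has a further subsequence along which, almost surely, $\Delta_n(L)\to0$ for all $L$. It suffices to prove almost sure convergence in \eqref{eq:goal} along such a subsequence. Fix an outcome for which these limits and Lemma~\ref{lem:sigma} hold. The rest of Steps 2 and 3 is deterministic.

Choose an integer $L>\sigma_1+1$, write $\Delta_n=\Delta_n(L)$, and put
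\[
\omega_n=\sup\{|B(u)-B(v)|:\ u,v\in[0,L+1],\ |u-v|\le4\Delta_n+1/n\}.
\]
Then $\omega_n\to0$. For large $n$, the first $(L-1)n$ steps last at least $L-1-\Delta_n>\sigma_1$ in total.

Consider any attempt launched by time $\sigma_1$. Its steps up to the $n$th are among the first $Ln$ steps overall. Consequently
\[
|t_k-t_j-(k-j)/n|\le2\Delta_n
\]
for all $0\le j<k\le n$ such that the attempt makes a $k$th step. For such $j,k$, let $t\in[t_j,t_{j+1}]$ and $s=(k-j)/n$. Since $0\le t-t_j\le2\Delta_n+1/n$, every $u\in[t+s-1/n,\,t+s]$ satisfies $|t_k-u|\le4\Delta_n+1/n$. Hence
\begin{equation}\label{eq:S}
\big|n^{-1/2}S(k)-B(u)\big|\le\omega_n\qquad\text{for }u\in[t+s-1/n,\,t+s].
\end{equation}
Integrate over $u$, and add the resulting bounds for the indices $j+1,\dots,k$. This gives
\begin{equation}\label{eq:T}
\big|n^{-3/2}(T(k)-T(j))-(U(t+s)-U(t))\big|\le s\,\omega_n.
\end{equation}

\medskip
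\noindent\textbf{Step 3: locating the successful attempt.}
Fix $\eps\in(0,1]$, and let $n$ be so large that Step 2 applies, $\omega_n<\eps$ and $y_n/\sqrt n<\eps$. We claim that $r_n\le\sigma_\eps$.

Suppose that $\sigma_\eps<r_n$. By \eqref{eq:rise} and \eqref{eq:wait}, the time $\sigma_\eps$ is not in a waiting period. So $\sigma_\eps\in[t_j,t_{j+1}]$ for an attempt that fails at some step $k$ with $j<k\le n$. This attempt was launched by time $\sigma_1$. By \eqref{eq:T} with $t=\sigma_\eps$, and by \eqref{eq:rise},
\[
n^{-3/2}(T(k)-T(j))\ge s(\eps-\omega_n)>0.
\]
This contradicts $T(k)\le0\le T(j)$, and proves the claim.

It follows that $\limsup r_n\le\sigma$, and that Step 2 applies to the successful attempt for large $n$. Taking $j=0$ and $t=r_n$ in \eqref{eq:S} and \eqref{eq:T}, and using $a_nz_n\to0$, we get
\[
\sup_{s\le1}\big|X^{(n)}(s)-\big(U(r_n+s)-U(r_n),\,B(r_n+s)\big)\big|\to0.
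\]
The position of $X^{(n)}$ is non-negative. So every limit point $r$ of $r_n$ satisfies $U(r+s)\ge U(r)$ for $s\le1$, and therefore $r\ge\sigma$. Thus $r_n\to\sigma$, and \eqref{eq:goal} follows.

\medskip
\noindent\textbf{Step 4: negative initial velocity.}
Let $z=(x,y)$ with $y<0$ satisfy the hypothesis of the theorem, and put
\[
\eta=\inf\{k\ge1:\ S(k)\ge0\text{ or }T(k)\le0\}.
\]
Then $Z(\eta)\in Q$ on $\{\eta<\tau\}$, and
\begin{equation}\label{eq:before}
|S(1)|+\dots+|S(k)|<x\qquad\text{for }1\le k<\eta.
\end{equation}
In particular, $\eta$ is at most the first $k\ge1$ with $|S(k)|\ge x$, so it has finite mean. By Wald's identity, $\E_z(S(\eta)-y)^2=\E_z\eta$. Hence $\eta+S(\eta)^2$ is integrable, and there are $\delta_n\to0$ such that
\[
G_n=\{\eta+S(\eta)^2\le\delta_nn\}\qquad\text{satisfies}\qquad\pr_z(G_n^c)=o(1/n).
\]

We next check that $\pr_z(\eta<\tau)>0$. Take $b>0$ with $\pr(X_1>b)>0$ and an integer $m>x/b$. The event $\{\tau>m\}$ has positive probability. On it, either $\eta\le m<\tau$, or by \eqref{eq:before} there is a $k\le m$ with $k<\eta$ and $S(k)>-b$. In the second case, a step $X_{k+1}>b$ would give $\eta=k+1<\tau$. This proves the assertion.

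If $X_1+\dots+X_n\ge0$, then some cyclic shift of these $n$ steps has non-negative partial sums: start just after a minimal partial sum. By the Markov property at $\eta$ and the central limit theorem,
\[
\pr_z(\tau>n)\ge\pr_z(\eta<\tau)\,\frac{\pr(X_1+\dots+X_n\ge0)}{n}\ge\frac cn.
\]
Therefore $\pr_z(G_n\mid\tau>n)\to1$.

On $G_n\cap\{\tau>n\}$, both $\eta/n$ and $\max_{k\le\eta}|a_nZ(k)|$ are bounded by a deterministic sequence tending to zero. Given this event and $Z(0),\dots,Z(\eta)$, the rest of the path has the law $\pr_{Z(\eta)}(\,\cdot\mid\tau>n-\eta)$, with $Z(\eta)\in Q$. Steps 1--3 apply to every sequence of starting points in $Q$ that vanishes after scaling. So the rescaled rest of the path converges to $M$, uniformly over these initial pieces. Since $M$ is continuous and $M(0)=0$, attaching the initial piece does not change the limit. This completes the proof of Theorem~\ref{thm:meander}.\qed

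\section{Proof of the invariance principle for bridges}\label{sec:bridge}

We need one property of the meander and some facts about unconditioned bridges.

\begin{lemma}\label{lem:end}
The position of $M(1)$ is positive almost surely.
\end{lemma}

\begin{proof}
Let $g_q$ be the first minimizer of $U$ on $[0,q]$, and put $g=g_{\sigma+1}$. Since $U\ge U(\sigma)$ on $[\sigma,\sigma+1]$, we have $g\le\sigma$. Then $U\ge U(g)$ on $[g,g+1]$, so $g=\sigma$. Hence $\sigma=g_q$ for every rational $q\in(\sigma,\sigma+1)$. For fixed $q$, given $(B(u))_{u\le q}$ and on $\{g_q+1>q\}$, the variable $U(g_q+1)-U(g_q)$ is a non-degenerate Gaussian. It is therefore non-zero almost surely.
\end{proof}

Let $R(x,y)=(x-y,-y)$, so that $R^2$ is the identity. Put $\hat Z(k)=RZ(n-k)$, that is,
\begin{equation}\label{eq:reverse}
\hat T(k)=T(n-k-1),\qquad\hat S(k)=-S(n-k),
\end{equation}
where $T(-1)=x-y$. Then $\hat Z$ obeys the same recursion as $Z$, with the steps $X_n,\dots,X_1$. So this reversal maps paths from $z$ to $z'$ bijectively to paths from $Rz'$ to $Rz$, and preserves their probabilities.

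Let $p_t(w,w')$ be the Gaussian transition density of $W$, and let $\mathbf B^t_{w,w'}$ be the law of its bridge of length $t$ from $w$ to $w'$. Part (a) of the next lemma is stated in \citet{DW}, and the argument for (b) goes back to \citet{Liggett}.

\begin{lemma}\label{lem:free}
Let the steps be as in Theorem~\ref{thm:bridge}.
\begin{itemize}
\item[(a)] $N^2\pr_\zeta(Z(N)=\zeta')-p_1(a_N\zeta,a_N\zeta')\to0$ uniformly in $\zeta,\zeta'\in\Z^2$.
\item[(b)] If $\zeta_N,\zeta'_N\in\Z^2$, $a_N\zeta_N\to w$ and $a_N\zeta_N'\to w'$, then $X^{(N)}$ under $\pr_{\zeta_N}(\,\cdot\mid Z(N)=\zeta_N')$ converges weakly to $\mathbf B^1_{w,w'}$.
\item[(c)] If $w$ and $w'$ have positive positions, then under $\mathbf B^1_{w,w'}$ the minimal position is positive with positive probability, and is zero with probability zero.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Starting at $\zeta=(x,y)$ only shifts $Z(N)$ by $(x+Ny,y)$, so we may take $\zeta=0$. The characteristic function of $Z(N)$ at $(s,t)\in[-\pi,\pi]^2$ is $\prod_{k=1}^N\varphi(ks+t)$, where $\varphi$ is that of $X_1$. Aperiodicity and the finite variance give $|\varphi(u)|\le e^{-c(1-\cos u)}$ for all $u$. Put $\Sigma=\sum_{k=1}^N(1-\cos(ks+t))$.

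If $|s|\ge2\pi/N$, then $\Sigma\ge N-1/|\sin(s/2)|\ge N/2$. If $|s|<2\pi/N$, then $|ks+t|\le3\pi/2$ for $k\le N/4$. For $N\ge8$ this gives
\[
\Sigma\ge c\sum_{k\le N/4}(ks+t)^2\ge c(N^3s^2+Nt^2).
\]
In the Fourier inversion formula for $N^2\pr_0(Z(N)=\zeta')$, the first region contributes at most $N^2e^{-cN}$. In the second, take $N^{3/2}s$ and $N^{1/2}t$ as new variables, and apply the central limit theorem and dominated convergence.

(b) Fix $\rho<1$. By the Markov property and (a), the conditioned law of $X^{(N)}$ on $[0,\rho]$ has the density
\[
p_{1-\rho}(X^{(N)}(\rho),w')/p_1(w,w')+o(1)
\]
with respect to the unconditioned law, with a uniform error. Donsker's theorem gives convergence to $\mathbf B^1_{w,w'}$ on $[0,\rho]$. By \eqref{eq:reverse} the same applies to the reversed path, which controls the modulus of continuity on $[1-\rho,1]$. Taking $\rho>1/2$ gives tightness on $[0,1]$, and (b) follows.

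(c) Let $\phi(u)=u^2(1-u)^2$ and $\xi=\int_0^1\phi''\,dB\big/\int_0^1(\phi'')^2\,du$. A covariance computation shows that the position of $W$ on $[0,1]$ has the form $G+\xi\phi$, with $\xi$ independent of $(G,W(1))$. So under the bridge, $\xi$ is a non-degenerate Gaussian independent of $G$. The process $G$ is continuous and positive at $0$ and $1$, so $\xi_0=\sup_{(0,1)}(-G/\phi)$ is finite. The minimal position is positive if $\xi>\xi_0$, and it can be zero only if $\xi=\xi_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bridge}]
Fix $0<s<t<1$, and put $l=[sn]$, $m=n-[tn]$ and $N=n-l-m$. By the hypothesis and \eqref{eq:reverse}, the position of $Rz'$ is positive, and Theorem~\ref{thm:meander} applies to both $z$ and $Rz'$.

By the Markov property and \eqref{eq:reverse}, for large $n$ the measure $\pr_z(\,\cdot\,;Z(n)=z',\tau>n)$ is a positive multiple of the following one. Sample $Z(0),\dots,Z(l)$ from $\pr_z(\,\cdot\mid\tau>l)$. Independently, sample $\hat Z(0),\dots,\hat Z(m)$ from $\pr_{Rz'}(\,\cdot\mid\tau>m)$. Then join $\zeta=Z(l)$ to $\zeta'=R\hat Z(m)$ by a middle piece drawn from the finite measure
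\[
K_n(\zeta,\zeta';\cdot)=n^2\,\pr_\zeta(\,\cdot\,;Z(N)=\zeta',\tau>N).
\]

By Lemma~\ref{lem:free}(a), the total masses of these measures are uniformly bounded. Suppose that $a_n\zeta\to w$ and $a_n\zeta'\to w'$, where $w$ and $w'$ have positive positions. Then Lemma~\ref{lem:free} and scaling show that the rescaled $K_n(\zeta,\zeta';\cdot)$ converges weakly to the non-zero measure
\[
K(w,w';\cdot)=p_{t-s}(w,w')\,\mathbf B^{t-s}_{w,w'}(\,\cdot\,;\text{the position stays positive}).
\]

By Theorem~\ref{thm:meander}, the two outer pieces converge to independent meanders $M^{(s)}$ and $\hat M^{(1-t)}$. By Lemma~\ref{lem:end}, their end points have positive positions. Use Skorokhod's representation theorem to make this convergence almost sure, and apply bounded convergence. The whole rescaled measure then converges weakly to a finite non-zero measure. In particular, its mass is positive for large $n$.

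After normalization, the limit is the law of a process $Y$ obtained as follows, where $J(x,y)=(x,-y)$. Put
\[
Y(u)=M^{(s)}(u)\quad(u\le s),\qquad Y(u)=J\hat M^{(1-t)}(1-u)\quad(u\ge t),
\]
draw the middle piece from $K(Y(s),Y(t);\cdot)$, and normalize the total mass.

This description does not involve $z$, $z'$ or the steps. It shows that $Y$ is continuous with $Y(0)=Y(1)=0$. It also shows that $Y$ on $[0,s]$ has a bounded density with respect to $M^{(s)}$, and that given $Y(s)$ the paths before and after $s$ are independent. Being the limit of the bridges, the law of $Y$ is the same for every choice of $s$ and $t$. Hence $Y$ is a Markov process.
\end{proof}

\section{Proof of convergence of the Doob transforms}\label{sec:h}

We first recall what is known about $h$ and $V$. Put $\alpha(x,y)=\max\{|x|^{1/3},|y|\}$. By \citet{GJW} and \citet[Sections 1 and 2]{DW}, the function $h$ is continuous and positive on $(0,\infty)\times\R$, and on this set
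\begin{gather*}
\E_w[h(W(t));\tau^{bm}>t]=h(w),\qquad h(a_tw)=t^{-1/4}h(w),\\
h(w)\le C\alpha(w)^{1/2},\qquad\pr_w(\tau^{bm}>t)\sim\varkappa h(w)t^{-1/4}\quad(t\to\infty),
\end{gather*}
for a constant $\varkappa>0$. The last relation shows that $h$ is non-decreasing in both coordinates. We set $h(x,y)=0$ for $x\le0$.

If $\E|X_1|^{2+\delta}<\infty$, then \citet[Theorem 1 and Section 2]{DW} prove the following.
\begin{itemize}
\item[(V1)] The limit $V(z)=\lim_n\E_z[h(Z(n));\tau>n]$ exists and is harmonic for the killed chain. It is positive on $(0,\infty)\times[0,\infty)$, and $n^{1/4}\pr_z(\tau>n)\to\varkappa V(z)$.
\item[(V2)] For some $\delta'>0$, the function $f(z)=\E_zh(Z(1))-h(z)$ satisfies $|f(z)|\le C\min\{1,\alpha(z)^{-3/2-\delta'}\}$ on $(0,\infty)\times\R$.
\item[(V3)] $\sup_{b\in\R}\pr_0(|T(k)-b|\le1)\le Ck^{-3/2}$.
\end{itemize}

\subsection{The diffusion}
By harmonicity,
\[
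\E_w^{(h)}F(W)=\frac{\E_w[F(W)h(W(1))\mid\tau^{bm}>1]}{\E_w[h(W(1))\mid\tau^{bm}>1]}.
\]
Realize the conditioned diffusion as the successful attempt in the proof of Proposition~\ref{prop:meander}. If $x,y<1$, then $r_w\le\sigma_1$ by \eqref{eq:rw}. So both coordinates of $W(1)$ are at most $1+B^*$, and $h(W(1))\le C(1+B^*)$. This bound is integrable by Lemma~\ref{lem:sigma}. By Lemma~\ref{lem:end}, $h$ is almost surely continuous and positive at $M(1)$. Dominated convergence now gives the first assertion of Theorem~\ref{thm:h}.

\subsection{The random walk}
Fix $z=(x,y)$ as in the theorem. Constants may depend on $z$.

We first replace $V$ by $h$. By (V2) there is a $\beta\in(1/2,1)$ with $|f(u,v)|\le C(1+u)^{-\beta}$ for $u>0$. By (V3), uniformly in the starting point $\zeta$,
\[
\E_\zeta(1+|T(k)|)^{-\beta}\le Ck^{-3/2}\sum_{1\le j\le k^{3/2}}j^{-\beta}+Ck^{-3\beta/2}\le Ck^{-3\beta/2}.
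\]
The Markov property at time $[k/2]$ and (V1) then give
\[
\E_z[|f(Z(k))|;\tau>k]\le Ck^{-1/4-3\beta/2},
\]
which is summable. Since $h(Z(\tau))=0$, telescoping the limit in (V1) yields $V(\zeta)-h(\zeta)=\sum_{k\ge0}\E_\zeta[f(Z(k));\tau>k]$. Therefore
\[
\E_z\big[|V(Z(n))-h(Z(n))|;\tau>n\big]\le\sum_{k\ge n}\E_z[|f(Z(k))|;\tau>k]\to0.
\]
By the scaling of $h$ and (V1), it follows that
\begin{equation}\label{eq:Vh}
\E_z^{(V)}F(X^{(n)})=(\varkappa+o(1))\,\E_z\big[F(X^{(n)})h(X^{(n)}(1))\mid\tau>n\big]+o(1).
\end{equation}

It remains to check uniform integrability. We have $h(X^{(n)}(1))\le C(1+n^{-1/2}\max_{k\le n}|S(k)|)$. By Doob's inequality for the walk stopped at $\tau$, Wald's identity and (V1),
\[
\E_z\Big[\max_{k\le n}S(k)^2;\tau>n\Big]\le4\big(y^2+\E_z[\tau\wedge n]\big)\le Cn^{3/4}\le Cn\,\pr_z(\tau>n).
\]
So $h(X^{(n)}(1))$ is bounded in $L^2$ under the conditioned laws. By Theorem~\ref{thm:meander} and Lemma~\ref{lem:end}, the right-hand side of \eqref{eq:Vh} converges to $\varkappa\,\E[F(M)h(M(1))]$. Taking $F=1$ shows that $\varkappa=1/\E h(M(1))$, and Theorem~\ref{thm:h} is proved.\qed

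\end{document}
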